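# Decomposition and Decidability for Finite-Valued Tree Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every $k$-valued nondeterministic tree transducer with polynomial register updates is effectively a union of $k$ unambiguous ones. For multilinear updates we also prove that it is decidable whether such a $k$ exists. In particular, finite-valuedness is decidable for MSO tree-to-string and tree-to-tree transductions and for visibly pushdown transducers. The decomposition theorem holds for these models and for copyful streaming string transducers.

## 1 Finite-valued transducers and the removal of runs

A nondeterministic transducer reads a word or a tree and produces one output for each accepting run, see Definition 2.1. It is *$k$-valued* if no input has more than $k$ different outputs, and *finite-valued* if it is $k$-valued for some $k$. It is *unambiguous* if no input has more than one accepting run.

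The number of outputs can be much smaller than the number of runs. A transducer that guesses a factorization $w=uv$ of its input and outputs $uv$ has $|w|+1$ runs, but only one output. If it outputs $vu$ instead, then it is not finite-valued, although it still has only one output on every word $a^n$.

A union of $k$ unambiguous transducers is $k$-valued. For any transducer model there are therefore two basic questions:

1. Is every $k$-valued transducer a union of $k$ unambiguous ones?
2. Is it decidable whether a transducer is finite-valued?

We approach both with the method that Dörfler and Ikenmeyer [DI24] use to construct functional closure properties of $\mathbb N$-weighted automata. They order the runs on an input lexicographically and count, in a finite semiring, the runs below the current one. This lets an automaton delete selected runs, for example the $c$ smallest.

We would like to delete every run that has the same output as a smaller run. However, having the same output is not a finite-state property. If a transducer outputs either its input or the reversal of its input, then its two runs agree exactly on palindromes. We show that a regular part of the relation "same output" is always enough. If the transducer is $k$-valued, then deleting runs along a suitable regular part leaves at most $k$ runs per input. If it is not finite-valued, then every such attempt fails, and in the multilinear case we extract a finite certificate from these failures.

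### 1.1 Motivation

Equivalence is undecidable for nondeterministic transducers in general, and finite-valuedness is the classical restriction under which it becomes decidable [CK86]. A decomposition explains this, because it reduces a relation to finitely many functions.

For one-way finite transducers, Weber answered both questions positively [Web90, Web96]. Seidl treated classical bottom-up tree-to-tree transducers [Sei94]. Alur and Deshmukh [AD11] raised the questions for copyless streaming string transducers, which define the MSO transductions of words. After partial results [GMPS17, MP19], Filiot, Jecker, Löding, Muscholl, Puppis and Winter settled that case [FJL+24]. Theirs is the closest earlier work.

To our knowledge, both questions have remained open as soon as the input is a tree and the output is a string. This includes visibly pushdown transducers, the standard streaming model for nested documents, for which $k$-valuedness for a given $k$ has been known to be decidable since [FRR+10]. It also includes general MSO transductions of trees. The first question has likewise been open for streaming string transducers that may copy their registers.

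Lexicographic selection of runs has a history in this area. Sakarovitch and de Souza [SdS10] used it to reprove Weber's decomposition, and [DI24] points to similar ideas in [KLMP04]. In [SdS10] and [FJL+24] a run is deleted when it stays within bounded *delay* of a smaller run with the same output, and the main work is to show that a bounded delay suffices. We keep this scheme, but we use no notion of delay. The regular relation comes instead from the irreducible components of an algebraic set. Using such components as the states of an automaton is an idea of Bell and Smertnig [BS21].

### 1.2 Our results

We first answer the decomposition question for arbitrary polynomial register updates over $\mathbb Q$:

- **Theorem** (see Theorem 3.5 and Corollary 3.6). *Every $k$-valued transducer is effectively a union of $k$ unambiguous transducers with the same register updates. Inclusion and equivalence of finite-valued transducers are decidable.*

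We then answer the decision question for multilinear updates:

- **Theorem** (see Theorem 4.9). *It is decidable whether a multilinear transducer is finite-valued. If it is, the largest number of outputs on one input is computable.*

Encoding strings by numbers gives the results for the classical models:

- **Theorem** (see Corollary 4.11). *Both statements hold for nondeterministic MSO tree-to-string and tree-to-tree transductions, and for visibly pushdown transducers. The first also holds for copyful streaming string transducers and their bottom-up version on trees.*

Our algorithms are searches that are proved to terminate. We give no complexity bounds.

## 2 Notation

Trees are finite and ranked. Words are trees with unary symbols and one end marker. A *context* is a tree in which exactly one leaf is a hole. We write $Ct$ and $CC'$ for plugging a tree or a context into the hole of $C$. A set of trees or contexts is *regular* if a finite bottom-up automaton accepts it. Regular sets are effectively closed under Boolean operations, relabellings, inverse relabellings and plugging.

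An *evaluation* of dimension $D$ assigns to each symbol $\delta$ of rank $r$ a polynomial map $\mu_\delta:(\mathbb Q^D)^r\to\mathbb Q^D$. Every tree $t$ then has a *value* $\mu(t)\in\mathbb Q^D$, computed bottom-up.

The evaluation is *multilinear* if each $\mu_\delta$ is linear in each of its $r$ arguments. In that case every context $C$ has a matrix $\mu(C)$ with $\mu(Ct)=\mu(C)\mu(t)$. These matrices are themselves the values of a multilinear evaluation of dimension $D^2$: run $D$ copies of $\mu$ in parallel and give the hole the $D$ unit vectors.

**Definition 2.1 (Transducer).** A *transducer* $T$ consists of a finite set of states, some of them final, a finite set $\Delta$ of transitions, and an evaluation $\mu$ over $\Delta$. A transition of rank $r$ has an input symbol of rank $r$, a list of $r$ source states, and a target state.

A *run* is a tree over $\Delta$ in which the source states of each node are the target states of its children. Its *input* is the tree of its input symbols. A run $\rho$ is *accepting* if its root has a final target state, and its *output* $\operatorname{out}(\rho)$ is the first coordinate of $\mu(\rho)$. We write $T(t)$ for the set of outputs of the accepting runs with input $t$. We call $T$ *multilinear* if $\mu$ is.

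A run on a context goes *from $p$ to $q$* if it has state $p$ at the hole and state $q$ at the root.

A tuple of runs always means a tuple of runs with the same input. We regard it as one tree labelled by tuples of transitions, so it makes sense to speak of regular sets of tuples. The values of its components are computed by a direct sum of evaluations, which is multilinear if $\mu$ is.

For a regular set $L$ of accepting runs, the *restriction* $T|L$ is the product of $T$ with a deterministic automaton for $L$. It has the same register updates as $T$, and its accepting runs correspond bijectively to $L$.

Zariski closures are taken over $\mathbb C$, and spans over $\mathbb Q$. We use the following known consequence of Hilbert's basis theorem.

**Lemma 2.2 ([SMK18], see also [BPS18]).** *Given an evaluation $\mu$, a polynomial $P$ and a regular set $L$, it is decidable whether $P(\mu(t))=0$ for all $t\in L$.*

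In particular, $k$-valuedness is decidable for each given $k$. It says that

$$\prod_{0\le i<j\le k}\bigl(\operatorname{out}(\rho_i)-\operatorname{out}(\rho_j)\bigr)=0\tag{1}$$

for all tuples $(\rho_0,\dots,\rho_k)$ of accepting runs.

## 3 Decompositions

### 3.1 Removing runs

Fix a linear order on $\Delta$. For trees $\rho',\rho$ over $\Delta$ with the same input, write $\rho'<\rho$ if $\rho'$ has the smaller label at the first node in preorder where they differ. The next lemma is the lexicographic counting construction of [DI24], transferred to trees and restricted to a regular relation.

**Lemma 3.1 (Counting smaller runs).** *Let $E$ be a regular set of pairs and let $c\in\mathbb N$. The set of all $\rho$ for which there are exactly $c$ trees $\rho'<\rho$ with $(\rho',\rho)\in E$ is effectively regular.*

*Proof.* A three-state automaton compares $\rho'$ with $\rho$. Hence there is a complete deterministic automaton $\mathcal B$ that accepts the pairs $(\rho',\rho)\in E$ with $\rho'<\rho$. For a state $s$ of $\mathcal B$, let $n_s(\rho)$ be the number of trees $\rho'$ such that $\mathcal B$ reaches $s$ on $(\rho',\rho)$. If $\rho=\delta(\rho_1,\dots,\rho_r)$, then

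$$n_s(\rho)=\sum n_{s_1}(\rho_1)\cdots n_{s_r}(\rho_r),$$

where the sum is over all $\delta'$ and $s_1,\dots,s_r$ such that $\mathcal B$ moves from $s_1,\dots,s_r$ to $s$ on $(\delta',\delta)$.

The map $n\mapsto\min(n,c+1)$ is a homomorphism onto the capped semiring $\{0,\dots,c+1\}$. So a deterministic finite automaton can maintain the capped vector $(n_s(\rho))_s$. It accepts if the capped sum over the accepting states of $\mathcal B$ is $c$. ∎

**Definition 3.2 (Sound relation).** A *sound relation* is a regular symmetric set $E$ of pairs of accepting runs such that the two runs of each pair have the same output. An accepting run $\rho$ is *kept* if there is no $\rho'<\rho$ with $(\rho',\rho)\in E$. We write $K(E)$ for the set of kept runs.

**Lemma 3.3.** *If $E$ is sound, then $K(E)$ is effectively regular, and $T|K(E)$ has the same outputs as $T$ on every input. No two distinct kept runs form a pair in $E$.*

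*Proof.* Regularity is Lemma 3.1 with $c=0$. For every input and every output on it, the smallest accepting run with that output is kept. If two distinct runs form a pair in $E$, then by symmetry the larger one is not kept. ∎

### 3.2 The decomposition theorem

Equation (1) says that on each tuple at least one factor vanishes. A finite automaton cannot in general tell which factors vanish. We now show that it can always name one of them.

**Lemma 3.4 (Regular case distinction).** *Let $\mu$ be an evaluation and $L$ a regular set. Let $X_1,\dots,X_m$ be Zariski closed sets with $\mu(L)\subseteq X_1\cup\dots\cup X_m$. Then $L=L_1\cup\dots\cup L_m$ for regular sets $L_i$ with $\mu(L_i)\subseteq X_i$.*

*Proof.* Take a complete deterministic automaton for $L$ in which all states are reachable. For a state $q$, let $Y_q$ be the closure of the set of values of the trees that reach $q$. The states of a new automaton are the finitely many pairs $(q,Y)$, where $Y$ is an irreducible component of $Y_q$.

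Let $\delta$ be a symbol of rank $r$, and let $(q_1,Y_1),\dots,(q_r,Y_r)$ be new states. Let $q$ be the successor of $q_1,\dots,q_r$ under $\delta$. By continuity, $\mu_\delta$ maps $Y_{q_1}\times\dots\times Y_{q_r}$ into $Y_q$. Since $Y_1\times\dots\times Y_r$ is irreducible, its image lies in some component $Y$ of $Y_q$. Fix one such component and make $(q,Y)$ the successor.

By induction, a tree that reaches $(q,Y)$ has its value in $Y$. If $q$ is accepting, then $Y\subseteq X_1\cup\dots\cup X_m$, so by irreducibility $Y$ lies in a single $X_i$. Let $L_i$ be the set of trees that reach a state $(q,Y)$ with $q$ accepting and $Y\subseteq X_i$. ∎

**Theorem 3.5 (Decomposition).** *Given a $k$-valued transducer $T$, one can compute regular sets $L_1,\dots,L_k$ of accepting runs such that every $T|L_i$ is unambiguous and*

$$T(t)=(T|L_1)(t)\cup\dots\cup(T|L_k)(t)\qquad\text{for all inputs }t.$$

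*Proof.* Let $L$ be the regular set of tuples $(\rho_0,\dots,\rho_k)$ of accepting runs. By (1) and Lemma 3.4, $L$ is a union of regular sets $L_{ij}$, $i<j$, such that $\operatorname{out}(\rho_i)=\operatorname{out}(\rho_j)$ on $L_{ij}$. Let $E$ be the symmetric closure of the union of the projections

$$\{(\rho_i,\rho_j)\mid(\rho_0,\dots,\rho_k)\in L_{ij}\}.$$

Then $E$ is sound. Among any $k+1$ distinct accepting runs on one input, some two form a pair in $E$. By Lemma 3.3, no input has more than $k$ kept runs.

To find such an $E$, enumerate the regular symmetric sets of pairs of accepting runs. Test soundness with Lemma 2.2. Test whether some input has $k+1$ distinct kept runs, which is an emptiness test for a regular set. We have just shown that this search succeeds.

Finally, let $L_i$ be the set of kept runs that have exactly $i-1$ smaller kept runs. It is regular by Lemma 3.1, applied to the set of all pairs of kept runs. It contains at most one run per input. The sets $L_1,\dots,L_k$ partition $K(E)$, so Lemma 3.3 finishes the proof. ∎

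**Corollary 3.6.** *Given a transducer $T'$ and a finite-valued transducer $T$, it is decidable whether $T'(t)\subseteq T(t)$ for all $t$.*

*Proof.* Find a $k$ for which $T$ is $k$-valued by testing $k=1,2,\dots$, and compute $L_1,\dots,L_k$. For $J\subseteq\{1,\dots,k\}$, consider the inputs that have a run in $L_j$ exactly for $j\in J$. The tuples $(\rho',(\rho_j)_{j\in J})$ on these inputs, with $\rho'$ an accepting run of $T'$ and $\rho_j\in L_j$, form a regular set. The inclusion holds if and only if, for every $J$, the product $\prod_{j\in J}(\operatorname{out}(\rho')-\operatorname{out}(\rho_j))$ vanishes on this set. Apply Lemma 2.2. ∎

## 4 Deciding finite-valuedness

In this section all evaluations are multilinear. Testing $k=1,2,\dots$ recognizes the finite-valued transducers, so we need a finite certificate for all others. To produce many outputs we must satisfy many disequalities at once. For this we use families of trees on which disequalities that can be satisfied separately can also be satisfied together.

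### 4.1 Patterns

For an evaluation of dimension $D$, put $M=M(D)=(2\,(D!)^2)!$.

**Definition 4.1 (Pattern).** A *pattern* $\Pi$ is a tree that may contain additional unary nodes, called *loops*, each labelled by an ordinary context. An *instance* of $\Pi$ is obtained by replacing each loop $C$ with $C^{Mn}$, where the exponent $n\ge1$ is chosen separately for each loop. We write $\operatorname{cl}(\Pi)$ for the Zariski closure of the set of values of the instances.

The instances of a pattern form a regular set. The span of their values is computable: by multilinearity and the Cayley–Hamilton theorem, exponents $n\le D$ suffice.

**Lemma 4.2.** *Choose instances of finitely many patterns, with independent exponents. The functions of the exponents that are polynomials in the coordinates of the resulting values form an integral domain. In particular, each $\operatorname{cl}(\Pi)$ is irreducible.*

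*Proof.* The eigenvalues of a rational $D\times D$ matrix $x$ lie in a number field of degree at most $D!$. A root of unity in such a field has order at most $2(D!)^2$, so its order divides $M$. Hence the $M$-th powers of the nonzero eigenvalues generate a torsion-free group $H$. Since $M\ge D$, each entry of $x^{Mn}$, $n\ge1$, has the form $\sum_{\lambda\in H}p_\lambda(n)\lambda^n$ with polynomials $p_\lambda$, almost all zero.

With $\ell$ loops in total, our functions therefore lie in the group ring $\mathbb C[n_1,\dots,n_\ell][H_1\times\dots\times H_\ell]$. This ring is a domain, because the group is abelian and torsion-free. Distinct elements of it define distinct functions on tuples of positive integers. ∎

**Lemma 4.3 (Covering by patterns).** *For every regular set $L$ there are finitely many patterns $\Pi_1,\dots,\Pi_m$, all of whose instances lie in $L$, such that $\mu(L)\subseteq\operatorname{cl}(\Pi_1)\cup\dots\cup\operatorname{cl}(\Pi_m)$.*

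*Proof sketch.* On a long path, some segment acts invertibly on a subspace. The middle of this segment can be replaced by an element of one of finitely many algebraic groups, and each of these groups is covered by patterns. Repeating the replacement bounds the height of the tree. The full proof is in Appendix A.1. ∎

### 4.2 Witnesses

**Definition 4.4 (Switch).** A *switch* from $p$ to $q$ is a triple $\theta=(\alpha,\beta,\gamma)$ of runs on one context, where $\alpha$ goes from $p$ to $p$, $\beta$ from $p$ to $q$, and $\gamma$ from $q$ to $q$. We put $\bar\theta=(\alpha,\gamma)$. The *value* of $\theta$ is the triple of matrices $(\mu(\alpha),\mu(\beta),\mu(\gamma))$.

Let $\sigma$ be a run with root state $p$, and let $\tau$ be a run on a context from $q$ to a final state. Switches $\theta_1,\dots,\theta_n$ from $p$ to $q$ then give $n$ accepting runs on a common input:

$$\rho_i=\tau\,\gamma_n\cdots\gamma_{i+1}\,\beta_i\,\alpha_{i-1}\cdots\alpha_1\,\sigma\qquad(1\le i\le n).\tag{2}$$

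Configurations of this shape also underlie the criteria in [Web90, FJL+24]. They account for all unbounded ambiguity.

**Lemma 4.5.** *Let $K$ be a regular set of accepting runs such that the number of runs in $K$ per input is unbounded. Then there are $\sigma,\theta,\tau$ such that, for every $n$, the runs (2) with $\theta_1=\dots=\theta_n=\theta$ are pairwise distinct and lie in $K$.*

*Proof.* We use Seidl's criterion [Sei89], see also [GLN25]. It concerns a tree automaton in which every state occurs in an accepting run and the number of accepting runs per input is unbounded. It states that there is a context that has either

- two distinct runs $\alpha,\beta$ from some state $p$ to itself, or
- runs $\alpha,\beta,\gamma$ from $p$ to $p$, from $p$ to $q$ and from $q$ to $q$, where $p\ne q$.

Apply this to $T|K$, after recording the last transition in the state and deleting useless states. In the first case put $q=p$ and $\gamma=\alpha$. Choose $\sigma$ and $\tau$ in the same automaton. In both cases the runs (2) are pairwise distinct and accepting. Now project to $T$, which maps the accepting runs bijectively onto $K$. ∎

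For a triple of matrices $y=(a,b,c)$ we also write $\bar y=(a,c)$. Pairs are multiplied componentwise. For a space $Y$ of triples, let $\bar Y=\{\bar y\mid y\in Y\}$, and let $\bar Y^\ell$ be the span of the products of $\ell$ elements of $\bar Y$.

For a vector $x$, a matrix $z$ and triples $y_i=(a_i,b_i,c_i)$, define the multilinear form

$$d(z,y_5,\dots,y_1,x)=\text{first coordinate of }\ z\,c_5\,(c_4c_3b_2-b_4a_3a_2)\,a_1\,x.$$

For $n=5$, it computes $\operatorname{out}(\rho_2)-\operatorname{out}(\rho_4)$ from the values of $\tau,\theta_5,\dots,\theta_1,\sigma$. It depends on $y_1,y_3,y_5$ only through $\bar y_1,\bar y_3,\bar y_5$.

**Definition 4.6 (Witness).** A *witness* consists of states $p,q$ and three patterns. Their instances must be, respectively, runs with root state $p$, switches from $p$ to $q$, and runs on contexts from $q$ to a final state. The respective spans $X,Y,Z$ of their values must satisfy:

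- (W1) $\bar Y\subseteq\bar Y^2$.
- (W2) The form $d$ is not identically zero on $Z\times Y^5\times X$.

Being a witness is decidable, by inclusion tests for regular sets and linear algebra.

**Lemma 4.7.** *A transducer with a witness is not finite-valued.*

*Proof.* Let $m\ge2$ and $n=2m+1$. Let $\sigma,\theta_1,\dots,\theta_n,\tau$ be instances of the three patterns with independent exponents. Let $x,y_1,\dots,y_n,z$ be their values.

For even $i<j$, the difference $\operatorname{out}(\rho_i)-\operatorname{out}(\rho_j)$ is obtained from $d$ as follows. The second and fourth triples are $y_i$ and $y_j$. In place of the pairs belonging to the first, third and fifth triple, insert the three nonempty products

$$\bar y_{i-1}\cdots\bar y_1,\qquad \bar y_{j-1}\cdots\bar y_{i+1},\qquad \bar y_n\cdots\bar y_{j+1}.$$

By (W1) we have $\bar Y\subseteq\bar Y^\ell$ for all $\ell\ge1$. So, as the instances vary, each of these products spans a space containing $\bar Y$. The products involve disjoint sets of instances, none of which is $\theta_i$ or $\theta_j$. By (W2) and multilinearity, the difference is therefore not identically zero as a function of the exponents.

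By Lemma 4.2, the product of these differences over all even $i<j$ is not identically zero either. So for some exponents the $m$ runs $\rho_2,\rho_4,\dots,\rho_{2m}$ have pairwise distinct outputs. ∎

**Lemma 4.8.** *A transducer $T$ that is not finite-valued has a witness.*

*Proof.* We try all ways of removing runs and pass to a limit.

*Step 1: a sequence of failures.* There are countably many sound relations. Let $E_h$ be the union of the first $h$ of them, which is again sound. By Lemma 3.3, $T|K(E_h)$ is not finite-valued, so the number of kept runs per input is unbounded. Lemma 4.5 gives $\sigma_h$, a switch $(\alpha_h,\beta_h,\gamma_h)$ and $\tau_h$. Put

$$\theta_h=\bigl(\alpha_h^{2\cdot h!},\ \gamma_h^{h!}\beta_h\alpha_h^{h!-1},\ \gamma_h^{2\cdot h!}\bigr).$$

The runs (2) built from $\sigma_h$, $\tau_h$ and $n$ copies of $\theta_h$ are among those built from $2n\cdot h!$ copies of the original switch, with distinct switching positions. So they are still pairwise distinct and lie in $K(E_h)$.

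Restrict $h$ to an infinite set on which the states $p,q$ of these switches are constant. There are only countably many regular sets. By a diagonal argument we can restrict $h$ further so that every regular set contains either almost all or only finitely many of the $\sigma_h$, and likewise for the $\theta_h$ and for the $\tau_h$.

*Step 2: the three patterns.* Consider the regular sets of switches from $p$ to $q$ that contain almost all $\theta_h$. Choose one, $L_\theta$, for which the span $Y$ of the values has the least dimension. Then:

$(*)$ If a regular set $L'$ contains almost all $\theta_h$, then the values of $L_\theta\cap L'$ span $Y$.

By Lemma 4.3, the values of $L_\theta$ lie in the closures of finitely many patterns with instances in $L_\theta$. By Lemma 3.4, $L_\theta$ is a finite union of regular sets, each with values in one of these closures. One of these sets contains infinitely many, and hence almost all, $\theta_h$. Let $\Pi$ be the corresponding pattern.

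The closure $\operatorname{cl}(\Pi)$ lies in the complex span of the values of $\Pi$. So $(*)$ shows that the values of $\Pi$ span $Y$.

In the same way we obtain regular sets $L_\sigma$ and $L_\tau$, containing almost all $\sigma_h$ and $\tau_h$, whose spans $X$ and $Z$ are spanned by single patterns. It remains to verify (W1) and (W2).

*Step 3: (W1).* The set $\bar L=\{\bar\theta\mid\theta\in L_\theta\}$ is regular. Fix a complete deterministic automaton for it. Put $e_h=(\alpha_h,\gamma_h)^{h!}$, so that $\bar\theta_h=e_he_h$.

Once $h$ is at least the number of states of this automaton, the context $e_h$ induces an idempotent map on the states. Hence $e_h$ and $e_he_h$ are either both accepted or both rejected. For almost all $h$ we have $e_he_h\in\bar L$, and therefore also $e_h\in\bar L$.

Thus the regular set $L'=\{\theta\mid\bar\theta\in\bar L\,\bar L\}$ contains almost all $\theta_h$. By $(*)$, the space $\bar Y$ is spanned by values of elements of $\bar L\,\bar L$. These values lie in $\bar Y^2$.

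*Step 4: (W2).* Suppose that $d$ vanishes on $Z\times Y^5\times X$. Consider all pairs $(\rho_2,\rho_4)$ in (2) with $n=5$, where $\sigma\in L_\sigma$, $\tau\in L_\tau$, and the five switches range independently over $L_\theta$. These pairs form a regular set, obtained by relabelling and plugging. Since $d$ vanishes, its symmetric closure is a sound relation. It is therefore contained in $E_h$ for all large $h$.

For almost all $h$, this set contains the pair built from $\sigma_h$, $\tau_h$ and five copies of $\theta_h$. By Step 1, that pair consists of two distinct runs in $K(E_h)$. This contradicts Lemma 3.3. ∎

**Theorem 4.9 (Decidability of finite-valuedness).** *A multilinear transducer is finite-valued if and only if it has no witness. Finite-valuedness is decidable, and for a finite-valued transducer the least $k$ for which it is $k$-valued is computable.*

*Proof.* The equivalence is Lemmas 4.7 and 4.8. Test $k$-valuedness for $k=0,1,2,\dots$, and in parallel search for a witness. Exactly one of the two searches succeeds. ∎

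### 4.3 String and tree outputs

Identify the output alphabet with $\{1,\dots,b-1\}$. Encode a string $w$ by the number $[w]=\sum_i w_ib^{|w|-i}$. This encoding is injective.

A *nondeterministic MSO transduction* [CE12] chooses a colouring of the input subject to an MSO condition. It then defines the output by MSO formulas inside a fixed number of copies of the coloured input.

**Lemma 4.10.** *For every nondeterministic MSO tree-to-string transduction one can compute a multilinear transducer whose accepting runs correspond bijectively to the admissible colourings, and which outputs $[w]$ whenever the transduction outputs $w$.*

The proof is a standard counting argument, given in Appendix A.2.

**Corollary 4.11.** *For nondeterministic MSO tree-to-string and tree-to-tree transductions, and for visibly pushdown transducers on well-nested words:*

1. *finite-valuedness is decidable;*
2. *every $k$-valued transducer is effectively a union of $k$ unambiguous ones of the same kind;*
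3. *inclusion and equivalence of finite-valued transducers are decidable.*

*Statements 2 and 3 also hold for nondeterministic bottom-up transducers, on words or trees, whose string registers are updated by concatenation with arbitrary copying.*

*Proof.* For MSO tree-to-string transductions, combine Lemma 4.10 with Theorem 4.9, Theorem 3.5 and Corollary 3.6. A regular restriction of the runs is an additional MSO condition on the colouring. For tree outputs, compose with the preorder listing of a ranked tree, which is an injective MSO transduction.

Well-nested words have an encoding by binary trees under which visibly pushdown languages correspond effectively to regular sets [AM09]. A visibly pushdown transducer then becomes an MSO transduction whose colourings are its runs. A regular restriction is implemented by a product with a deterministic visibly pushdown automaton that reads the run.

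Finally, represent a string register holding $w$ by the two numbers $[w]$ and $b^{|w|}$. Concatenation becomes the polynomial map $((x,y),(x',y'))\mapsto(xy'+x',yy')$. So Theorem 3.5 and Corollary 3.6 apply, whether or not registers are copied. ∎

## 5 Conclusion

Lexicographic removal of runs along a regular relation decomposes every finite-valued transducer with polynomial updates. For multilinear updates, the failure of all such removals has a finite certificate, and this makes finite-valuedness decidable.

Two questions remain. One is the complexity of these problems on trees, where our searches give no bound. The other is whether finite-valuedness is decidable when registers may be copied. Section 3 covers that case, but Section 4 depends on contexts acting linearly.

## References

- [AD11] R. Alur, J. V. Deshmukh. Nondeterministic streaming string transducers. ICALP 2011.
- [AM09] R. Alur, P. Madhusudan. Adding nesting structure to words. *J. ACM* 56, 2009.
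- [Bor91] A. Borel. *Linear Algebraic Groups*, 2nd edition. Springer, 1991.
- [BPS18] A. Boiret, R. Piórkowski, J. Schmude. Reducing transducer equivalence to register automata problems solved by "Hilbert method". FSTTCS 2018.
- [BS21] J. Bell, D. Smertnig. Noncommutative rational Pólya series. *Selecta Math.* 27, 2021.
- [CE12] B. Courcelle, J. Engelfriet. *Graph Structure and Monadic Second-Order Logic.* Cambridge University Press, 2012.
- [CK86] K. Culik II, J. Karhumäki. The equivalence of finite valued transducers (on HDT0L languages) is decidable. *Theoret. Comput. Sci.* 47, 1986.
- [DI24] J. Dörfler, C. Ikenmeyer. Functional closure properties of finite $\mathbb N$-weighted automata. ICALP 2024.
- [DJK05] H. Derksen, E. Jeandel, P. Koiran. Quantum automata and algebraic groups. *J. Symbolic Comput.* 39, 2005.
- [FJL+24] E. Filiot, I. Jecker, C. Löding, A. Muscholl, G. Puppis, S. Winter. Finite-valued streaming string transducers. LICS 2024.
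- [FRR+10] E. Filiot, J.-F. Raskin, P.-A. Reynier, F. Servais, J.-M. Talbot. Properties of visibly pushdown transducers. MFCS 2010.
- [GLN25] P. Gallot, N. Lhote, L. T. D. Nguyễn. The structure of polynomial growth for tree automata/transducers and MSO set queries. Preprint, 2025.
- [GMPS17] P. Gallot, A. Muscholl, G. Puppis, S. Salvati. On the decomposition of finite-valued streaming string transducers. STACS 2017.
- [HOPW18] E. Hrushovski, J. Ouaknine, A. Pouly, J. Worrell. Polynomial invariants for affine programs. LICS 2018.
- [KLMP04] I. Klimann, S. Lombardy, J. Mairesse, C. Prieur. Deciding unambiguity and sequentiality from a finitely ambiguous max-plus automaton. *Theoret. Comput. Sci.* 327, 2004.
- [MP19] A. Muscholl, G. Puppis. Equivalence of finite-valued streaming string transducers is decidable. ICALP 2019.
- [Reu80] C. Reutenauer. An Ogden-like iteration lemma for rational power series. *Acta Inform.* 13, 1980.
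- [SdS10] J. Sakarovitch, R. de Souza. Lexicographic decomposition of $k$-valued transducers. *Theory Comput. Syst.* 47, 2010.
- [Sei89] H. Seidl. On the finite degree of ambiguity of finite tree automata. *Acta Inform.* 26, 1989.
- [Sei94] H. Seidl. Equivalence of finite-valued tree transducers is decidable. *Math. Systems Theory* 27, 1994.
- [SMK18] H. Seidl, S. Maneth, G. Kemper. Equivalence of deterministic top-down tree-to-string transducers is decidable. *J. ACM* 65, 2018.
- [Web90] A. Weber. On the valuedness of finite transducers. *Acta Inform.* 27, 1990.
- [Web96] A. Weber. Decomposing a $k$-valued transducer into $k$ unambiguous ones. *RAIRO Inform. Théor. Appl.* 30, 1996.

## A Appendix: Missing proofs

### A.1 Missing proofs from Section 4.1

Fix a multilinear evaluation $\mu$ of dimension $D$. Let $S\subseteq\mathbb Q^{D\times D}$ be the monoid of matrices of contexts. It need not be finitely generated. A *chain* $\Lambda$ is a product of contexts and loops. Its instances are contexts, and $\operatorname{cl}(\Lambda)$ is the closure of the set of their matrices.

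The two lemmas below adapt known techniques for matrix semigroups: generating the identity component of a group by cyclic subgroups [DJK05], finding a factor whose powers all have the same rank [Reu80], and the analysis by rank and exterior powers in [HOPW18].

**Lemma A.1.** *Let $u\in S$ have rank $r\ge1$, and write $u=AB$ with $A\in\mathbb Q^{D\times r}$ and $B\in\mathbb Q^{r\times D}$. Suppose that $\Gamma=BSA\cap\mathrm{GL}_r(\mathbb Q)$ is nonempty, and let $G$ be its closure in $\mathrm{GL}_r(\mathbb C)$. Then $G$ is a group, and $AGB$ lies in the union of the closures of finitely many chains.*

*Proof.* The set $\Gamma$ is a semigroup, since $(BxA)(Bx'A)=B(xux')A$. A nonempty closed subsemigroup of an algebraic group is a subgroup, so $G$ is a group.

For $g\in\Gamma$, let $H_g$ be the closure of $\{g^{Mn}\mid n\ge1\}$ in $\mathrm{GL}_r(\mathbb C)$. It is a group for the same reason. It is connected by the argument of Lemma 4.2. The group generated by a family of closed connected subgroups is closed and connected, and is a product of finitely many members of the family [Bor91, Proposition 2.2]. So the groups $H_g$ generate a closed subgroup

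$$H=H_{g_1}\cdots H_{g_\ell}$$

of the identity component $G^0$.

The group $H$ contains $g^M$ for all $g\in\Gamma$, and hence for all $g\in G$. The $M$-th power map on $G^0$ is dominant, because its differential at the identity is multiplication by $M$. Therefore $H=G^0$.

Since $\Gamma$ is dense in $G$, each of the finitely many components of $G$ has the form $g_0H$ with $g_0\in\Gamma$. Write $u=\mu(U)$ and $g_i=B\mu(C_i)A$ for contexts $U$ and $C_i$. Then

$$A\,g_0\,g_1^{Mn_1}\cdots g_\ell^{Mn_\ell}\,B=\mu\bigl(UC_0\,(UC_1)^{Mn_1}\cdots(UC_\ell)^{Mn_\ell}\,U\bigr).$$

So $Ag_0HB$ lies in the closure of a chain. ∎

**Lemma A.2.** *There are a number $N$ and a finite set $\mathcal G$ of chains with the following property. For all $x_1,\dots,x_N\in S$ there are $i<j$ and $\Lambda\in\mathcal G$ such that*

$$x_1\cdots x_N\in x_1\cdots x_{i-1}\,\operatorname{cl}(\Lambda)\,x_{j+1}\cdots x_N.$$

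*Proof.* For $r\ge1$, call $(s,b,s')\in S^3$ *$r$-stable* if $s$, $s'$ and all positive powers of $sbs'$ have rank $r$.

*Step 1: finitely many chains replace the middle of every stable triple.* For $u,c,c'\in S$ with $\operatorname{rank}u=r$, let $O(u,c,c')$ be the Zariski open set of pairs of matrices $(s,s')$ with

$$\operatorname{rank}(u\,s\,c\,u)\ge r\qquad\text{and}\qquad\operatorname{rank}(u\,c'\,s'\,u)\ge r.$$

If $(s,b,s')$ is $r$-stable, then $(s,s')\in O(sbs',\,bs',\,sb)$, because both products equal $(sbs')^3$. The Zariski topology is Noetherian. So finitely many sets $O(u,c,c')$ cover the pairs $(s,s')$ of all $r$-stable triples. Fix such a cover for each $r\le D$.

Let $(s,b,s')$ be $r$-stable, with $(s,s')$ in a member $O(u,c,c')$ of the cover. Take rank factorizations $u=AB$, $s=A_1B_1$ and $s'=A_2B_2$, and define $\Gamma$ and $G$ from $u$ as in Lemma A.1. The two rank conditions say that the $r\times r$ matrices

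$$BscA=(BA_1)(B_1cA)\qquad\text{and}\qquad Bc's'A=(Bc'A_2)(B_2A)$$

are invertible. So all four factors are invertible. The matrix $B_1bA_2$ is invertible too, because $sbs'$ has rank $r$. Hence $BscA$, $Bc's'A$ and $Bsbs'A=(BA_1)(B_1bA_2)(B_2A)$ all lie in $\Gamma$. It follows that

$$g=(BscA)^{-1}(Bsbs'A)(Bc's'A)^{-1}=(B_1cA)^{-1}(B_1bA_2)(Bc'A_2)^{-1}$$

lies in $G$. Substituting gives

$$s\,(cAgBc')\,s'=A_1(B_1bA_2)B_2=sbs'.$$

By Lemma A.1, the set $cAGBc'$ lies in the closures of finitely many chains. Let $\mathcal G$ consist of these chains, for all members of all the covers, together with the empty chain. Then every stable triple satisfies $sbs'\in s\operatorname{cl}(\Lambda)s'$ for some $\Lambda\in\mathcal G$.

*Step 2: long products contain stable triples.* Let $m=4(2^D+1)+1$. Colour each pair $i<j$ in $\{1,\dots,N+1\}$ by the rank of $x_i\cdots x_{j-1}$. For $N$ large enough, Ramsey's theorem gives $m$ consecutive nonempty blocks, with products $y_1,\dots,y_m$, such that all products $y_i\cdots y_j$ with $i\le j$ have the same rank $r$.

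If $r=0$, then $y_1=0$, and we can replace $y_2y_3$ by the empty chain. Otherwise take rank factorizations $y_i=A_iB_i$. Each $B_iA_{i+1}$ is invertible. By the Cauchy–Binet formula,

$$\det(B_jA_i)=\langle v_j,w_i\rangle,$$

where $v_j$ and $w_i$ are the vectors of maximal minors of $B_j$ and $A_i$. Their dimension is at most $2^D$.

Suppose that this determinant is zero whenever $j\ge i+3$. Then the matrix $(\langle v_{4e},w_{4f+1}\rangle)_{1\le e,f\le2^D+1}$ is triangular with nonzero diagonal. This is impossible, because its rank is at most $2^D$.

Hence $B_jA_i$ is invertible for some $j\ge i+3$, and the triple $(y_i,\ y_{i+1}\cdots y_{j-1},\ y_j)$ is $r$-stable. Its middle entry is a product of at least two of the matrices $x_1,\dots,x_N$. Step 1 replaces it as required. ∎

*Proof of Lemma 4.3.* First let $L$ be the set of all trees. Consider *terms* over the given alphabet, extended by the chains in $\mathcal G$ as unary symbols. Every term describes a pattern. Let $F$ be the union of the closures of the finitely many terms of height less than $N$. This is a closed set.

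We show by induction on the number of nodes that every term $\Pi$ satisfies $\operatorname{cl}(\Pi)\subseteq F$. This suffices, since every tree is a term.

We may assume that $\Pi$ has a path of $N$ inner nodes starting at the root. An instance of $\Pi$ then has the form $C_1\cdots C_Nt$. Here $C_i$ is the instance of the $i$-th node of the path together with its subterms off the path.

Apply Lemma A.2 to $\mu(C_1),\dots,\mu(C_N)$. Let $\Pi'$ arise from $\Pi$ by replacing nodes $i,\dots,j$ of the path, with their subterms off the path, by the single node $\Lambda$. By continuity, the value of our instance lies in $\operatorname{cl}(\Pi')$. The term $\Pi'$ has fewer nodes than $\Pi$, so this value lies in $F$. As this holds for every instance and $F$ is closed, $\operatorname{cl}(\Pi)\subseteq F$.

For a general regular set $L$, take a complete deterministic automaton for $L$. Add coordinates to $\mu$ that hold the unit vector of the state reached. The extended evaluation is multilinear, so the first part gives finitely many patterns whose closures cover its values.

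These closures are irreducible, and the added coordinates take only finitely many values. So all instances of one pattern reach the same state. Keep the patterns whose state is accepting, and drop the added coordinates. The exponent $M$ of the extended evaluation is a multiple of the original one. After replacing each loop context by a suitable power, these are patterns for $\mu$, and they have the required properties. ∎

### A.2 Missing proofs from Section 4.3

*Proof of Lemma 4.10.* The admissibly coloured trees form a regular set. Take a deterministic automaton for it, and regard each of its transitions as a transition on the uncoloured symbol. The accepting runs of the result correspond bijectively to the admissible colourings. It remains to compute $[w]$ multilinearly from the coloured tree.

The positions of $w$ are pairs consisting of a node and a copy number. Their letters and their order are MSO definable. The number $[w]$ counts the triples $(i,e,g)$ in which $i$ is a position, $e\in\{1,\dots,w_i\}$, and $g$ maps the positions after $i$ to $\{0,\dots,b-1\}$. Each triple has a canonical encoding by a second colouring of the tree, and the valid encodings are MSO definable.

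Take a complete deterministic automaton for the valid doubly coloured trees. For each of its states, use a register that counts the second colourings of the current subtree leading to that state. These registers have multilinear updates. Their sum over the accepting states is $[w]$. We store this sum in an additional first register, whose update is also multilinear. ∎
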